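\documentclass[a4paper,10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\MCC}{\operatorname{MCC}}
\newcommand{\HC}{H_{\mathcal C}}
\newcommand{\wt}{\widetilde}

\title{Nielsen coincidence numbers and Hopf invariants:\\ a proof by compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koschorke expressed the Nielsen coincidence numbers $N_0\ge N_1\ge\dots\ge N_\infty$
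of two maps from a sphere to a manifold in terms of partially suspended Hopf--Ganea
invariants. We give a short proof of his theorem in its full generality. The main step
turns a nullbordism of the coincidence manifold directly into a homotopy which
compresses a map into one summand of a wedge, and conversely. It treats all $N_r$ at
once and needs no Thom space over a loop space and no addition of bordism classes.
We also derive his formulas for spherical space forms.
\end{abstract}

\section{Introduction}

Let $f_1,f_2\colon S^m\to Y$, $m\ge2$, be maps into a connected smooth $n$--manifold
without boundary. Coincidence theory asks how far the set
\[
 C=C(f_1,f_2)=\{x\in S^m\mid f_1(x)=f_2(x)\}
\]
can be simplified by deforming the two maps. The least number of pathcomponents which
can be achieved is denoted by $\MCC(f_1,f_2)$. Koschorke \cite{K1,K4} bounded it from
below by Nielsen numbers $N_r(f_1,f_2)$, $0\le r\le\infty$. We recall their definition.

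After a deformation $(f_1,f_2)$ is smooth and transverse to the diagonal. Then $C$ is a
closed manifold of dimension $m-n$. The tangent maps identify the normal bundle of
$C=C\times\{0\}$ in $S^m\times\R^r$ with $f_1^*TY\oplus\R^r$. Constant paths map $C$ into
\[
 E(f_1,f_2)=\{(x,\theta)\mid x\in S^m,\ \theta\text{ a path in $Y$ from }
 f_1(x)\text{ to }f_2(x)\}.
\]
Let $C_A$ be the part of $C$ which goes to a given pathcomponent $A$ of this space.
An \emph{$r$--nullbordism} of $C_A$ is a compact submanifold
$W\subset S^m\times\R^r\times[0,1)$, which has boundary $C_A$ at level $0$ and is a
product near that level, together with
\begin{enumerate}[label=(\roman*)]
 \item a lifting to $A$ of the projection $\pr\colon W\to S^m$, given by constant
   paths on $C_A$;
 \item an isomorphism of the normal bundle of $W$ with $(f_1\circ\pr)^*TY\oplus\R^r$
   which extends the given one over $C_A$.
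\end{enumerate}
An $\infty$--nullbordism is an $r$--nullbordism for some finite $r$. Now
$N_r(f_1,f_2)$ is the number of those $A$ for which $C_A$ has no $r$--nullbordism.

The data (i) and (ii) are sections of fibrations, so they can be carried along
homotopies. Since a generic homotopy of $(f_1,f_2)$ yields a bordism of coincidence
manifolds, $N_r$ is a homotopy invariant. It is also symmetric in $f_1$ and $f_2$:
transport $TY$ along the paths, multiply by $-1$ in $TY$, and reverse the paths.

The computation of $N_r$ involves the universal covering space $\wt Y$. Let
$B\subset\wt Y$ be an oriented compact $n$--ball and let $b\colon\wt Y\to S^n$ collapse
the complement of its interior. We need the Hopf--Ganea invariant associated with $B$
and the $r$--fold partial suspension,
\[
 \pi_m(\wt Y)\xrightarrow{\ \HC\ }\pi_m(S^n\flat\wt Y)
 \xrightarrow{\ e^r\ }\pi_{m+r}(S^{n+r}\flat\wt Y).
\]
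Both are defined in section \ref{sec:2}. Our aim is a simple proof of the following result.

\begin{thm}[Koschorke {\cite[theorem 1.11]{K4}}]\label{thm:main}
Let $m\ge2$, $0\le r\le\infty$ and $k=\#\pi_1(Y)$. Let $\wt f_1,\wt f_2\in\pi_m(\wt Y)$
be liftings of $f_1,f_2\in\pi_m(Y)$, and put
\[
 s_i=E^r[b\circ\wt f_i],\qquad H_i=e^r\HC(\wt f_i),\qquad i=1,2.
\]

\noindent\textbf{Case 1:} $k=\infty$, or $Y$ is noncompact, or $m<n$.
Then $\MCC(f_1,f_2)=N_r(f_1,f_2)=0$.

\smallskip
\noindent\textbf{Case 2:} $2\le k<\infty$. Let $a$ be any selfmap of $\wt Y$ without
fixed points, for instance a nontrivial covering transformation, and put
$s=E^r[b\circ a\circ\wt f_1]$. Then exactly one of the following four lines applies:
\[
 N_r(f_1,f_2)=
 \begin{cases}
  k   &\text{if } H_1\ne H_2\ \text{ or }\ s_2\notin\{s_1,s\};\\
  k-1 &\text{if } H_1=H_2\ \text{ and }\ s_1\ne s_2=s;\\
  1   &\text{if } H_1=H_2\ \text{ and }\ s_1=s_2\ne s;\\
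  0   &\text{if } H_1=H_2\ \text{ and }\ s_1=s_2=s.
 \end{cases}
\]

\noindent\textbf{Case 3:} $k=1$ and $Y$ has a selfmap $a$ without fixed points. Then
\[
 N_r(f_1,f_2)=
 \begin{cases}
  0&\text{if } H_1=e^r\HC(a\circ f_2)\ \text{ and }\ s_1=E^r[b\circ a\circ f_2];\\
  1&\text{otherwise.}
 \end{cases}
\]
\end{thm}

For $\wt Y=S^n$ the answer can be given within the homotopy groups of spheres. Let
$\iota_1,\iota_2$ be the two inclusions of $S^n$ into $S^n\vee S^n$, and consider the
Whitehead products
\begin{equation}\label{eq:w}
 w_0=\iota_1,\qquad w_1=[\iota_1,\iota_2],\qquad w_{j+1}=[\iota_2,w_j]\quad(j\ge1).
\end{equation}
Let $h_j'\colon\pi_m(S^n)\to\pi_m(S^{n+j(n-1)})$ be the Hopf--Hilton invariant which
belongs to $w_j$ (cf.\ \cite{H} and section \ref{sec:5}). Write $h'=(h_1',h_2',\dots)$
and $h=(\id,h')$, and let $\iota\in\pi_n(S^n)$ be the class of the identity.

\begin{thm}[Koschorke {\cite[theorem 1.15]{K4}}]\label{thm:forms}
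Let $Y=S^n/G$ be the quotient by a free smooth action of a finite group $G$. Let
$m,n\ge2$, $0\le r\le\infty$, and let $\wt f_1,\wt f_2\in\pi_m(S^n)$ be liftings of
$f_1,f_2\in\pi_m(Y)$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item For $n$ odd, $N_r(f_1,f_2)$ equals $0$ if $E^rh(\wt f_1)=E^rh(\wt f_2)$, and
   $\#G$ otherwise.
 \item For $n$ even and $G$ trivial, $N_r(f_1,f_2)$ equals $0$ if
   $E^rh(\wt f_1)=E^rh((-\iota)\circ\wt f_2)$, and $1$ otherwise.
 \item For $n$ even and $G\cong\Z_2$ put $s_i=E^r\wt f_i$,
   $s^-=E^r((-\iota)\circ\wt f_2)$ and $H_i'=E^rh'(\wt f_i)$. Then
 \[
  N_r(f_1,f_2)=
  \begin{cases}
   2&\text{if } H_1'\ne H_2'\ \text{ or }\ s_1\notin\{s_2,s^-\};\\
   1&\text{if } H_1'=H_2',\ \ s_1\in\{s_2,s^-\}\ \text{ and }\ s_2\ne s^-;\\
   0&\text{if } H_1'=H_2'\ \text{ and }\ s_1=s_2=s^-.
  \end{cases}
 \]
\end{enumerate}
\end{thm}

The only earlier proof of theorem \ref{thm:main} known to us is the one in \cite{K4}.
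It takes from \cite{K1} the identification of the bordism set with
$\pi_m(S^n\wedge(\Omega Y)^+)$, the additivity of the coincidence invariant, and the
comparison of this invariant with a pinching map (\cite{K1}, \S7). It then identifies
$S^n\wedge(\Omega Y)^+$ with a homotopy fiber, describes the fiber inclusion
geometrically, and shows that it commutes with suspension (\cite{K4}, \S2). Finally the
Nielsen classes of roots and of selfcoincidences are analysed separately and added.

We bypass these steps. A Nielsen number records only whether certain nullbordisms
\emph{exist}, and an element of a relative homotopy group vanishes exactly when a
compression exists. Lemma \ref{lem:compress} converts one into the other by
transversality and homotopy extension. In the relative group $e^r$ is simply the product
with a cube, so the same lemma serves for every $r$. The outcome is a single vanishing
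criterion (proposition \ref{prop:crit}), which we apply to each Nielsen class with a
fixed point free map suited to that class.

Several ideas are borrowed. The link between coincidence invariants and $\HC$, and the
use of the coincidence free pair $(f,a\circ f)$, are due to Koschorke \cite{K1,K4}. So are
the description of strong Nielsen numbers by liftings (\cite{K3}, \S3) and Case 1
(cf.\ \cite{K1,K2}); we include the short proofs. Building a homotopy from the paths
carried by a bordism goes back to Hatcher and Quinn \cite{HQ}. The partial suspension and
its rules in lemma \ref{lem:rules} are those of Baues (\cite{Ba}, chapter 3). The bundle
pairs in lemma \ref{lem:H} are a classical tool (cf.\ \cite{F} and \cite{K3}, \S5).

Sections \ref{sec:2}--\ref{sec:4} prove theorem \ref{thm:main} from the definitions and
textbook topology. Theorem \ref{thm:forms} needs in addition Hilton's theorem and the
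formal properties of relative Whitehead products. Both are stated in section \ref{sec:5}.

\medskip
\noindent\textbf{\textit{Conventions and notations.}}
We put $I=[0,1]$ and identify the interior of $I^q$ with $\R^q$, so that
$S^q=\R^q\cup\{\infty\}=I^q/\partial I^q$, with base point $\infty$. The Freudenthal
suspension is written $E$. For $r=\infty$, the symbols $E^r$ and $e^r$ denote the maps into
the direct limits. A map from a sphere to a simply connected space determines an element of
the homotopy group whether or not it preserves base points, and we denote both by the same
letter.

\section{The group $\pi_m(S^q\vee M,M)$ and the partial suspension}\label{sec:2}

In this section and the next, $M$ is a simply connected smooth $n$--manifold without
boundary, $*\in M$, and $m,n,q\ge2$. We regard the wedge as the subspace
\[
 S^q\vee M=\bigl(S^q\times\{*\}\bigr)\cup\bigl(\{\infty\}\times M\bigr)
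 \ \subset\ S^q\times M .
\]
A map into it is a pair $(\beta,\gamma)$ such that $\gamma=*$ wherever $\beta\ne\infty$.
The projections $p_1,p_2$ onto $S^q$ and $M$ are retractions. Hence
\begin{equation}\label{eq:split}
 \pi_m(S^q\vee M,M)\ \cong\ \Ker p_{2*}\ =\ \pi_m(S^q)\oplus\pi_m(S^q\flat M).
\end{equation}
Here the kernel is taken in $\pi_m(S^q\vee M)$. The space $S^q\flat M$ is the homotopy fiber
of $S^q\vee M\subset S^q\times M$, so the last summand is just $\Ker p_{1*}\cap\Ker p_{2*}$.

As $M$ is simply connected, each map of pairs
$(\beta,\gamma)\colon(I^m,\partial I^m)\to(S^q\vee M,M)$ defines a class $[\beta,\gamma]$ in
this group. The class is zero if and only if the map can be \emph{compressed}, that is,
deformed through maps of pairs to a map into $M$.

The \emph{partial suspension} $e^r[\beta,\gamma]\in\pi_{m+r}(S^{q+r}\vee M,M)$ is the class of
\begin{equation}\label{eq:e}
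 I^m\times I^r\longrightarrow S^{q+r}\vee M,\qquad
 (x,z)\longmapsto\bigl(\beta(x)\wedge z,\ \gamma(x)\bigr).
\end{equation}
Thus $e^r$ is the $r$--th iterate of $e=e^1$. This is the operation used in \cite{K4}:
the representative constructed there, in (2.13$'$), is given by (\ref{eq:e}) on a slab
around $\R^m\subset\R^{m+1}$ and maps everything outside the slab into $M$.

It is also the operation of Baues. Let $D^{q+1}=S^q\wedge I$ be the cone on $S^q$, where
$I$ is based at $0$, and let $\sigma\colon D^{q+1}\vee M\to S^{q+1}\vee M$ collapse $S^q$.
Since the cone is contractible and $p_{2*}$ is onto, the boundary operator $\partial$ maps
$\pi_{m+1}(D^{q+1}\vee M,S^q\vee M)$ isomorphically onto $\Ker p_{2*}$. If we read
$\beta(x)\wedge z$ as a point of the cone, then (\ref{eq:e}) restricts to $(\beta,\gamma)$ on
the face $z=1$ and sends the other faces into $M$. Therefore
\begin{equation}\label{eq:baues}
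 e=\pm\,\sigma_*\circ\partial^{-1}.
\end{equation}
In particular $e$ is a homomorphism. By (\ref{eq:e}) it equals $E$ on the first summand of
(\ref{eq:split}), where $\gamma$ is constant, and it respects the second summand, where
$\beta$ is nullhomotopic.

Now let $B\subset M$ be an oriented compact $n$--ball with center $*$. The collapsing map
$b\colon M\to S^n$ takes $(\mathring B,*)$ diffeomorphically to $(\R^n,0)$ and everything
else to $\infty$. Let $c\colon M\to M$ contract $B$ to $*$, stretching an outer collar
radially; it is homotopic to the identity rel $*$. Then
\[
 \nabla=(b,c)\colon M\longrightarrow S^n\vee M
\]
is the pinching map. Its homotopy class does not change when $B$ is replaced by another,
equally oriented, ball around $*$. By definition, the \emph{Hopf--Ganea invariant} $\HC(f)$ of
$f\in\pi_m(M)$ is the component of $\nabla\circ f$ in $\pi_m(S^n\flat M)$
(cf.\ \cite{CLOT}, \S6.7). So the two invariants in theorem \ref{thm:main} are the components
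of one homomorphism,
\begin{equation}\label{eq:d}
 d_r(f):=e^r[b\circ f,\,c\circ f]=\bigl(E^r[b\circ f],\ e^r\HC(f)\bigr).
\end{equation}

\section{Nullbordisms and Hopf--Ganea invariants}\label{sec:3}

\begin{lem}\label{lem:compress}
Let $Q$ be a cube and let $\beta\colon(Q,\partial Q)\to(S^q,\infty)$ be smooth near
$C=\beta^{-1}(0)$, with regular value $0$. Let $\gamma\colon Q\to M$ map $C$ to $*$ and
$\beta^{-1}(\R^q)$ into $B$. Then the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $(\beta,c\circ\gamma)\colon(Q,\partial Q)\to(S^q\vee M,M)$ can be compressed;
 \item $C$, framed by $\beta$, has a framed nullbordism $W\subset\mathring Q\times[0,1)$ such
   that $\gamma\circ\pr\colon W\to M$ is homotopic rel $C$ to the constant map $*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b). Let $(\beta_t,\gamma_t)$, $t\in I$, be a compression which is stationary
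for small $t$. On the open set of all $(x,t)$ with $\beta_t(x)\ne\infty$ we have
$\gamma_t(x)=*$. There we can perturb $\beta_t(x)$ in $\R^q$, away from $t=0$, without
leaving the wedge. So we may assume that $0$ is a regular value. Then
\[
 W=\{(x,t)\mid\beta_t(x)=0\}
\]
is a framed nullbordism of $C$. The maps $(x,t)\mapsto\gamma_{st}(x)$, $s\in I$, form a
homotopy on $W$, rel $C$, from $c\circ\gamma\circ\pr$ to $*$. Since $c\simeq\id$ rel $*$,
condition (b) follows.

(b)$\Rightarrow$(a). The Pontryagin--Thom construction gives a homotopy $\beta_t$ rel
$\partial Q$ from $\beta$ to $\infty$ whose zero set is $W$. (Extend $\beta$ over a tubular
neighbourhood of $W$ by means of the framing, and over the rest with values in the
contractible space $S^q\setminus\{0\}$.)

Next extend the homotopy in (b) to a deformation of $\gamma\circ\pr\colon Q\times I\to M$
rel $Q\times\{0\}$. Its final stage is a family $\gamma_t$ with $\gamma_0=\gamma$ and
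$\gamma_t(x)=*$ for all $(x,t)\in W$.

The compact set $\{(x,t)\mid\gamma_t(x)\notin\mathring B\}$ misses $W$. Hence on this set
$|\beta_t(x)|\ge\varepsilon$ for some $\varepsilon>0$. Choose $\rho\colon S^q\to S^q$,
homotopic to the identity rel $\infty$, which sends all points of norm $\ge\varepsilon$ to
$\infty$. For each $(x,t)$ we now have $\rho\beta_t(x)=\infty$ or $c\gamma_t(x)=*$. Thus
\[
 (\rho\circ\beta_t,\ c\circ\gamma_t)
\]
stays in the wedge and compresses $(\rho\circ\beta,c\circ\gamma)$. Finally, $\rho\simeq\id$
induces a homotopy of pairs from the latter map to $(\beta,c\circ\gamma)$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $a\colon M\to M$ be fixed point free, $u,v\in\pi_m(M)$ and $0\le r\le\infty$. Then
$N_r(u,v)=0$ if $d_r(v)=d_r(a\circ u)$, and $N_r(u,v)=1$ otherwise.
\end{prop}

\begin{proof}
Since $M$ is simply connected, $E(u,v)$ is pathconnected. So we have to decide whether the
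whole coincidence manifold has an $r$--nullbordism. It suffices to do this for finite $r$.
We may take $a$ to be smooth and $B$ so small that $a(*)\notin B$.

Choose $u$ smooth and equal to $*$ near a closed hemisphere $D\subset S^m$. Represent
$v-a\circ u$ by a smooth map $\varphi\colon D\to M$ which equals $a(*)$ near $\partial D$ and
has $*$ as a regular value. Then $v$ is represented by the map which is $\varphi$ on $D$ and
$a\circ u$ elsewhere. The coincidence manifold of these representatives is
$C=\varphi^{-1}(*)\subset\mathring D$.

If $C$ has an $r$--nullbordism $W$, it has one which lies over $\mathring D$. Indeed,
$\dim W=m-n+1<m$, so $\pr(W)$ misses a point of $S^m\setminus D$. Pushing radially away from
this point gives an isotopy of $S^m$ which is fixed near $C$ and moves $\pr(W)$ into
$\mathring D$. Apply it to $W$ and carry the data (i) and (ii) along, rel $C$.

Over $D$ the map $u$ is constant. So there (i) is a homotopy rel $C$ from $*$ to
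$\varphi\circ\pr$, and (ii) is a framing. On $Q=D\times I^r$ put
\[
 \beta(x,z)=b(\varphi(x))\wedge z,\qquad\gamma(x,z)=\varphi(x).
\]
Then $\beta^{-1}(0)=C\times\{0\}$. The framing induced by $\beta$ differs from the coincidence
framing by a constant isomorphism $T_*M\oplus\R^r\cong\R^{n+r}$, which does not affect the
existence of a nullbordism. Hence $N_r(u,v)=0$ is condition (b) of lemma \ref{lem:compress}.
By (\ref{eq:e}) and (\ref{eq:d}), condition (a) says that $d_r(v-a\circ u)=0$.
\end{proof}

\begin{lem}\label{lem:H}
If $a\colon M\to M$ is fixed point free, then $\HC(a\circ f)=\HC(f)$ for all $f\in\pi_m(M)$.
\end{lem}

\begin{proof}
Let $U$ be a closed tubular neighbourhood of the diagonal $\Delta\subset M^2$ which is a ball
bundle under the first projection. We may take $B$ to be its fiber over $*$, and we use a base
point in $\partial B$. The pairs $(U,U\setminus\Delta)$ and $(M^2,M^2\setminus\Delta)$ are
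bundle pairs over $M$. Hence the fiber inclusions induce the isomorphisms in the diagram
\[
\begin{CD}
 \pi_m(B,\partial B) @>{\cong}>> \pi_m(B,B\setminus *) @>{\cong}>> \pi_m(U,U\setminus\Delta)\\
 @VVV @VVV @VVV\\
 \pi_m(M,M\setminus\mathring B) @>{\cong}>> \pi_m(M,M\setminus *) @>{\cong}>>
 \pi_m(M^2,M^2\setminus\Delta)
\end{CD}
\]
on the right; those on the left come from radial retraction. In $\pi_m(M^2)$ we have
\[
 (0,\ f-a\circ f)=(f,f)-(f,a\circ f).
\]
The map $(f,f)$ has values in $U$, the map $(f,a\circ f)$ has values in $M^2\setminus\Delta$,
and both subspaces are connected. By the diagram, the image of $f-a\circ f$ in
$\pi_m(M,M\setminus\mathring B)$ therefore comes from $\pi_m(B,\partial B)$. Now $\nabla$ maps
$(M,M\setminus\mathring B)$ to $(S^n\vee M,M)$ and $(B,\partial B)$ to $(S^n,\infty)$. So
$d_0(f-a\circ f)$ lies in the summand $\pi_m(S^n)$ of (\ref{eq:split}), and its second
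component vanishes.
\end{proof}

\section{Counting the essential Nielsen classes}\label{sec:4}

\begin{proof}[Proof of theorem \ref{thm:main}]
If $n=1$, then $\pi_m(Y)=0$; the two maps are homotopic to distinct constants and all
invariants vanish. So let $n\ge2$, and let $p\colon M=\wt Y\to Y$ be the universal covering.

\smallskip
\emph{Case 1.} If $m<n$, a generic pair has no coincidences. In the remaining situations $M$
is noncompact. Then every $f\colon S^m\to Y$ can be deformed off any given point $y$. To see
this, choose a connected, relatively compact open set $V\subset M$ which contains
$K=\wt f(S^m)$. The open set $V\setminus K$ is nonempty, since $M$ is connected and
noncompact. As $n\ge2$, some compactly supported isotopy $\psi_t$ of $V$ moves the finite set
$V\cap p^{-1}(y)$ into $V\setminus K$. Then $p\circ\psi_1^{-1}\circ\wt f$ misses $y$.

Pick $y_1\ne y_2$ in $Y$. Deform $f_1$ into the connected manifold $Y\setminus\{y_2\}$, and
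then within it until $f_1\equiv y_1$ on the northern hemisphere. In the same way let $f_2$ miss
$y_1$ and equal $y_2$ on the southern hemisphere. The resulting pair has no coincidences.

\smallskip
\emph{Cases 2 and 3.} Let $G$ be the group of covering transformations. Given
$(x,\theta)\in E(f_1,f_2)$, the lifting of $\theta$ which ends at $\wt f_2(x)$ starts at
$g\wt f_1(x)$ for a unique $g\in G$. This yields a homeomorphism
\[
 E(f_1,f_2)\ \cong\ \coprod_{g\in G}E(g\circ\wt f_1,\wt f_2),
\]
and the summands are pathconnected. The part of $C(f_1,f_2)$ which belongs to $g$ is
$C(g\circ\wt f_1,\wt f_2)$. Since $TM=p^*TY$, its $r$--nullbordisms are the same whether we
work in $Y$ or in $M$. Therefore
\[
 N_r(f_1,f_2)=\sum_{g\in G}N_r(g\circ\wt f_1,\wt f_2).
\]
Apply proposition \ref{prop:crit} to each term. For $g=1$ use the given map $a$, and for
$g\ne1$ use the fixed point free map $g^{-1}$. Writing $\delta(\xi,\eta)=0$ if $\xi=\eta$ and
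$\delta(\xi,\eta)=1$ if not, we obtain
\begin{equation}\label{eq:N}
 N_r(f_1,f_2)=(k-1)\,\delta\bigl(d_r(\wt f_1),d_r(\wt f_2)\bigr)
 +\delta\bigl(d_r(a\circ\wt f_1),d_r(\wt f_2)\bigr).
\end{equation}
For $k=1$ this is Case 3, after we interchange $f_1$ and $f_2$. In Case 2, formula
(\ref{eq:d}) and lemma \ref{lem:H} give
\[
 d_r(\wt f_i)=(s_i,H_i),\qquad d_r(a\circ\wt f_1)=(s,H_1).
\]
So $N_r(f_1,f_2)$ equals $k$ if $H_1\ne H_2$, and equals
$(k-1)\,\delta(s_1,s_2)+\delta(s,s_2)$ if $H_1=H_2$. This is the list in the theorem.
\end{proof}

\begin{rem}
For $k\ge3$ only the values $0$ and $k$ occur (cf.\ \cite{K4}, proposition 1.12). This too
follows from proposition \ref{prop:crit}. For $g\ne1$ the pair $(u,g\circ u)$ has no
coincidences, so $d_r(g\circ u)=d_r(a\circ u)$. Thus $d_r$ takes the value $d_r(a\circ u)$ on
all translates $g\circ u$ with $g\ne1$. Choose distinct $g,g'\ne1$ in $G$ and apply this to
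$g'\circ u$ in place of $u$. We get $d_r(u)=d_r(g\circ u)=d_r(a\circ u)$, so the two
$\delta$'s in (\ref{eq:N}) agree.
\end{rem}

\section{Spherical space forms}\label{sec:5}

It remains to determine the kernel of $d_r$ for $M=S^n$. We use two classical results.

\emph{Hilton's theorem} (\cite{H}, theorem A) says that for $q,n\ge2$ every element of
$\pi_m(S^q\vee S^n)$ is uniquely a sum $\sum_w w\circ\alpha_w$. Here
$w\in\pi_{|w|}(S^q\vee S^n)$ runs through the basic Whitehead products in the inclusions
$\iota_1,\iota_2$, and $\alpha_w\in\pi_m(S^{|w|})$. The list of basic products does not depend
on $q$ and $n$. Each of them, other than $\iota_1$ and $\iota_2$, is the product of two shorter
ones. The only one without a factor $\iota_1$ is $\iota_2$, and those with exactly one such
factor are the $w_j$ of (\ref{eq:w}). For $\varphi\in\pi_m(S^n)$ the Hopf--Hilton invariants
$h_w(\varphi)$ are defined as the coefficients of $(\iota_1+\iota_2)\circ\varphi$. We have
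$h_j'=h_{w_j}$ and $h_0'=\id$.

The \emph{relative Whitehead product} (cf.\ \cite{BM}) is a natural pairing
$\pi_i(A)\times\pi_{l+1}(X,A)\to\pi_{i+l}(X,A)$, $i,l\ge2$, with
$\partial[\xi,\zeta]=\pm[\xi,\partial\zeta]$. If $\zeta$ is the image of
$\zeta'\in\pi_{l+1}(X)$, then $\pm[\xi,\zeta]$ is the image of the absolute product
$[\xi,\zeta']$.

In the next lemma we use (\ref{eq:split}) to view $e$ as an operation on $\Ker p_{2*}$.

\begin{lem}[Baues]\label{lem:rules}
Let $\eta\in\Ker p_{2*}\subset\pi_l(S^q\vee M)$, $\xi\in\pi_i(S^q\vee M)$ and
$\alpha\in\pi_m(S^l)$, where $i,l\ge2$. Then
\[
 e(\eta\circ\alpha)=\pm\,e(\eta)\circ E\alpha
 \qquad\text{and}\qquad
 e[\xi,\eta]=\pm[p_{2*}\xi,\ e(\eta)].
\]
\end{lem}

\begin{proof}
Put $\zeta=\partial^{-1}\eta$ as in (\ref{eq:baues}). The composite of $\zeta$ with the cone on
$\alpha$ has boundary $\eta\circ\alpha$, and $[\xi,\zeta]$ has boundary $\pm[\xi,\eta]$. Now
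apply $\sigma$. It restricts to $p_2$ on $S^q\vee M$ and takes $\zeta$ to the image of the
absolute class $\pm e(\eta)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:forms}]
Let $M=S^n$ and give $B$ the standard orientation. Then $b\simeq\id$ and
$\nabla=\iota_1+\iota_2$, so that
\begin{equation}\label{eq:hilton}
 d_0(\varphi)=\sum_{w\ne\iota_2}w\circ h_w(\varphi),\qquad
 \HC(\varphi)=\sum_{w\ne\iota_1,\iota_2}w\circ h_w(\varphi).
\end{equation}
By lemma \ref{lem:rules}, $e$ takes $w_j$, formed in $S^q\vee S^n$, to $\pm w_j$, formed in
$S^{q+1}\vee S^n$. A basic product $w$ with at least two factors $\iota_1$ has the form
$\pm[\xi,\eta]$, where either both $\xi$ and $\eta$ involve $\iota_1$, or $\xi=\iota_2$. In the
first case $p_{2*}\xi=0$. In the second, $e(\eta)=0$ by induction on the length. So $e(w)=0$ in
both cases, and for $1\le r<\infty$ the lemma gives
\[
 d_r(\varphi)=\sum_{j\ge0}\pm\,w_j\circ E^rh_j'(\varphi)\ \in\ \pi_{m+r}(S^{n+r}\vee S^n).
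\]
By the uniqueness in Hilton's theorem, $\Ker d_r=\Ker(E^r\circ h)$. This holds also for $r=0$,
where both kernels are trivial, and for $r=\infty$, where they are the unions of the kernels
for finite $r$.

Let $a$ be the antipodal map, which represents $(-1)^{n+1}\iota$. Formula (\ref{eq:N}), with
$f_1$ and $f_2$ interchanged, becomes
\[
 N_r(f_1,f_2)=(\#G-1)\,\delta\bigl(E^rh(\wt f_1),E^rh(\wt f_2)\bigr)
 +\delta\bigl(E^rh(\wt f_1),E^rh(a\circ\wt f_2)\bigr).
\]
This proves (i) and (ii). By (\ref{eq:hilton}), $\HC(\varphi)$ determines $h'(\varphi)$. So
lemma \ref{lem:H} gives $h'(a\circ\wt f_2)=h'(\wt f_2)$. In the situation of (iii) the right
hand side is therefore $2$ if $H_1'\ne H_2'$, and $\delta(s_1,s_2)+\delta(s_1,s^-)$ if
$H_1'=H_2'$, as claimed.
\end{proof}

\end{document}
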